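\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\bR{\mathbb{R}}\def\bC{\mathbb{C}}\def\bN{\mathbb{N}}\def\bZ{\mathbb{Z}}
\def\cL{\mathcal{L}}\def\cH{\mathcal{H}}\def\cA{\mathcal{A}}\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}\def\cN{\mathcal{N}}\def\cX{\mathcal{X}}\def\cY{\mathcal{Y}}
\def\lan{\langle}\def\ran{\rangle}\def\one{\mathbf{1}}

\begin{document}

\title[Sharp multiplier theorems on mixed-norm modulation spaces]{Sharp multiplier theorems for the twisted Laplacian and the harmonic oscillator on mixed-norm modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal order of smoothness in the Mihlin theorem on the modulation spaces $M^{p,q}(\bR^n)$, for the twisted Laplacian and for the harmonic oscillator. The answer covers all $1\le p,q\le\infty$ when $n\le2$, and all exponents outside a sector of aperture $O(1/n)$ when $n\ge3$. In the plane the critical order is a norm in $(1/2-1/p,1/2-1/q)$ whose unit ball is an octagon. Two of its vertices come from Wolff's circular maximal theorem. We also prove that, for every $n\ge2$, H\"ormander's $L^2$ condition of order $s>n/2$ implies boundedness on all modulation spaces, and that $n/2$ is optimal.
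\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the functional calculus of two operators on $\bR^n$. One is the \emph{twisted Laplacian}, or Landau Hamiltonian,
\[
\cL=\big|{-i\nabla}+\tfrac12\iota x\big|^2,\qquad n=2d,\qquad \iota(x',x'')=(-x'',x').
\]
The other is the \emph{harmonic oscillator} $\cH=-\Delta+|x|^2$, for which we set $n=d$. Throughout, $P$ stands for either of them. The spectrum of $P$ is $d+2\bN$. If $Q_k$ is the eigenprojection for $d+2k$, a bounded function $m$ defines the multiplier $m(P)=\sum_km(d+2k)Q_k$; see \cite{thangavelu}.

\subsection{Multipliers on modulation spaces}
Let $Vf(x,\xi)$ be the Gabor transform of $f$. The modulation space $M^{p,q}$ is normed by $\|Vf\|_{L^q_\xi L^p_x}$, and the amalgam space $W^{p,q}$ by $\|Vf\|_{L^q_xL^p_\xi}$. The boundedness of a Fourier multiplier on $M^{p,q}$ does not depend on $q$ \cite{FN}. For $\cH$ and $\cL$ the classical flow exchanges position and frequency, and the case $p\ne q$ has remained poorly understood.

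Bhimani, Balhara and Thangavelu \cite{BBT} treated Hermite multipliers on $M^{p,p}$ by transference from the torus. For a range of exponents $p\neq q$ they obtained a H\"ormander theorem of order $s>n+1/2$. Van Neerven, Portal and Sharma \cite{NPS} reached the same order for abstract oscillators, and pointed out the gap with the Euclidean value $n/2$.

The study of $m(\cL)$ on modulation spaces is due to Trapasso \cite{trapasso}. He transfers estimates from $\cH$ by a metaplectic operator which is unbounded on $M^{p,q}$ for $p\ne q$. Off the diagonal, his results therefore concern the heat flow and operators subordinated to it. He asks for results on the remaining modulation spaces, and for weaker regularity assumptions on $m$. To our knowledge, the optimal regularity has not been determined for any pair $p\ne q$.

\subsection{The critical order of smoothness}
Fix $\eta\in C_c^\infty(0,\infty)$ equal to $1$ on $[1/4,4]$. For $s,\mu\ge0$ set
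\[
\|m\|_{s,\mu}=\sup_{t\ge1}\,t^\mu\|\eta\,m(t\,\cdot)\|_{C^s},
\]
where $C^s$ is the H\"older--Zygmund space and $C^0$ carries the supremum norm. The case $\mu=0$ is Mihlin's condition, while $s=0$ is a pure decay condition. Put
\[
\alpha=\frac12-\frac1p,\qquad \beta=\frac12-\frac1q,
\]
and define
\begin{align*}
\varsigma_n(p,q)&=\tfrac12\max\big\{|\alpha|,\ n|\alpha-\beta|,\ |(n-1)\alpha-n\beta|\big\}\qquad(n\ne2),\\
\varsigma_2(p,q)&=\tfrac12\max\big\{|\alpha|,\ 2|\alpha-\beta|,\ |\alpha-2\beta|,\ |\tfrac53\alpha-\beta|\big\}.
\end{align*}
We call $(p,q)$ \emph{exceptional} if $n\ge3$, $\alpha\ne0$ and $\frac{n-1}{n+1}<\beta/\alpha<1$.

\begin{theorem}\label{thm-main}
Let $1\le p,q\le\infty$ and $s,\mu\ge0$.
\begin{enumerate}
\item[(i)] If $(p,q)$ is not exceptional and $s+\mu>\varsigma_n(p,q)$, then $m(P)$ is bounded on $M^{p,q}(\bR^n)$ and on $W^{p,q}(\bR^n)$, with norm at most $C\|m\|_{s,\mu}$. For exceptional pairs the same holds if $s+\mu>\frac12|\alpha|+\frac{n-1}4|\alpha-\beta|$.
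\item[(ii)] If $s+\mu<\varsigma_n(p,q)$, there is $m$ with $\|m\|_{s,\mu}<\infty$ such that $m(P)$ is unbounded on both spaces.
\end{enumerate}
\end{theorem}

In particular the critical order is known on every modulation space for the Landau Hamiltonian in the plane. For instance,
\[
\varsigma_2(\infty,q)=\begin{cases}1/q&(1\le q\le3),\\ 1/6+1/(2q)&(3\le q\le6),\\ 1/4&(6\le q\le\infty).\end{cases}
\]
Our second result closes the gap between $n+1/2$ and $n/2$.

\begin{theorem}\label{thm-horm}
Let $n\ge2$ and $s>n/2$. If $\sup_{t\ge1}\|\eta\,m(t\,\cdot)\|_{H^s}<\infty$, then $m(P)$ is bounded on $M^{p,q}(\bR^n)$ and $W^{p,q}(\bR^n)$ for all $1\le p,q\le\infty$. This is false for $s<n/2$, even if one only considers $1<p,q<\infty$.
\end{theorem}

We also extend the bounds of \cite{trapasso} for the wave flow and for oscillating multipliers to all $p,q$; see Corollary \ref{cor-wave}.

\subsection{The geometry of the classical orbits}
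A multiplier spreads each Gaussian wave packet along a classical orbit and does not increase its $L^2$ norm. The mixed norm detects how the projections of these orbits to $\bR^n$ overlap. The projections are circles for $\cL$ and centred ellipses for $\cH$.

At $(p,q)=(\infty,n+1)$ we combine $L^2$ boundedness with a count of the orbits through two points. This count is in the spirit of Drury's X-ray estimate \cite{drury} and of the dispersive estimate for kinetic transport \cite{CP}. At $(\infty,6)$ in the plane we need a Nikodym maximal estimate. We deduce it from the extension of Wolff's theorem \cite{wolff} due to Pramanik, Yang and Zahl \cite{PYZ}. Related maximal functions for circles are studied in \cite{CDK}. The exponent $5/3$ comes from a chirp which, at energy $R^2$, focuses orbits crossing a rectangle of size $R^{2/3}\times R^{1/3}$ onto about $R^2$ distinct points.

\subsection{Comments and open problems}
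We do not determine the critical order at exceptional pairs. There, the upper and lower bounds in Theorem \ref{thm-main} differ by less than $1/8$. Our method would need Nikodym estimates for curves in dimension $n\ge3$. We also leave open the limiting case $s+\mu=\varsigma_n(p,q)$.

\section{Preparation}

\subsection{Notation}
As in \cite{trapasso}, boundedness means that the norm inequality holds for Schwartz functions. We set $N=(P-d)/2$ and usually regard a multiplier as a sequence $m(k)$, acting as $m(N)$. We write $\nabla m(k)=m(k)-m(k-1)$.

The parameter $R$ is large, $\varepsilon>0$ is small, and $\Lambda=R^\varepsilon$. The notation $A\lessapprox B$ means $A\le C_\varepsilon\Lambda^CB$, with $C$ independent of $\varepsilon$ and $R$. A quantity is \emph{negligible} if it is $O(R^{-M})$ for every $M$. The Poisson weights are $p_k(\sigma)=e^{-\sigma}\sigma^k/k!$.

\subsection{Coherent states}
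For a phase space point $X=(x,\xi)$, put $v=\xi$ if $P=\cH$ and $v=\xi+\frac12\iota x$ if $P=\cL$. We use $(x,v)$ as coordinates and call $x$ the position of $X$. Let $E$ be half the Weyl symbol of $P$, and $S_\theta X=(x_\theta,v_\theta)$ its Hamiltonian flow. Then $v_\theta=\partial_\theta x_\theta$, and
\begin{align*}
\cH:&\quad E=\tfrac12(|x|^2+|v|^2),&x_\theta&=x\cos\theta+v\sin\theta,\\
\cL:&\quad E=\tfrac12|v|^2,&x_\theta&=x+\int_0^\theta e^{t\iota}v\,dt .
\end{align*}
For fixed $x$ and $\theta$, the map $v\mapsto x_\theta$ is a similarity of ratio $|\sin\theta|$ or $2|\sin(\theta/2)|$. In both cases the ratio is at least $|\sin\theta|$.

Identify $X$ with $(x+i\xi)/\sqrt2\in\bC^n$ for $\cH$, and with $x/2+i\xi\in\bC^n$ for $\cL$. Let $\Pi$ be the orthogonal projection $I$ or $\frac12(I+i\iota)$, respectively. Then
\[
S_\theta X=X+(e^{-i\theta}-1)\Pi X,\qquad E(X)=|\Pi X|^2 .
\]
Thus $S_\theta$ is an isometry, and the orbit of $X$ has speed $E(X)^{1/2}$.

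Let $\phi$ be the $L^2$-normalized multiple of $e^{-|y|^2/2}$ for $\cH$, and of $e^{-|y|^2/4}$ for $\cL$. Then $N\phi=0$. The coherent states $\phi_X(y)=e^{i\xi\cdot(y-x/2)}\phi(y-x)$ satisfy
\begin{equation}\label{eq-coh}
\lan\phi_Y,\phi_X\ran=e^{Y\cdot\overline X-|X|^2/2-|Y|^2/2},\qquad e^{-i\theta N}\phi_X=\phi_{S_\theta X}.
\end{equation}
The second identity is the exact Egorov theorem for quadratic Hamiltonians \cite[Chapter 4]{folland}.

Set $K_m(X,Y)=\lan m(N)\phi_Y,\phi_X\ran$. Write $\Pi Y\cdot\overline X=\sigma e^{i\vartheta}$ with $\sigma\ge0$, and let $D$ be the distance from $X$ to the orbit of $Y$. Expanding $\lan\phi_{S_\theta Y},\phi_X\ran$ in powers of $e^{-i\theta}$ gives
\begin{equation}\label{eq-kernel}
\begin{gathered}
|K_m(X,Y)|=e^{-D^2/2}\Big|\sum_km(k)p_k(\sigma)e^{ik\vartheta}\Big|,\\
|X-Y|^2=D^2+\sigma|1-e^{i\vartheta}|^2,\qquad \|Q_k\phi_X\|_2^2=p_k(E(X)).
\end{gathered}
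\end{equation}

\subsection{Tools from Gabor analysis}
We take $Vf(X)=\lan f,\phi_X\ran$, and normalize $dX$ so that $V$ is an isometry on $L^2$. Let $\|F\|_{p,q}$ be the $L^q_xL^p_v$ norm, so that $\|f\|_{W^{p,q}}\asymp\|Vf\|_{p,q}$.

In the variables $(x,\xi)$ we have $S_{\pi/2}(x,\xi)=(\xi,-x)$ for $\cH$ and $S_\pi(x,\xi)=(2\iota\xi,-\frac12\iota x)$ for $\cL$. The corresponding propagator is thus an isomorphism from $M^{p,q}$ onto $W^{p,q}$, and it commutes with all multipliers. It therefore suffices to study the norm $\|m(N)\|_{p,q}$ of $m(N)$ on $W^{p,q}$.

The operator $T_m=Vm(N)V^*$ has kernel $K_m$, and $VV^*$ has a Gaussian kernel. Hence $\|m(N)\|_{p,q}$ is comparable to the norm of $T_m$ on $L^q_xL^p_v$. It follows that $\|m(N)\|_{p,q}\asymp\|\overline m(N)\|_{p',q'}$, and that the mixed-norm Riesz--Thorin theorem \cite{BP} applies.

Let $\|F\|_{[p,q]}$ be the $\ell^q_x\ell^p_v$ norm of the suprema of $|F|$ on the unit lattice cubes. Always $\|F\|_{p,q}\lesssim\|F\|_{[p,q]}$. The converse holds on the range of $V$, because there $|F|\le|F|*e^{-|\cdot|^2/2}$.

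\subsection{Slowly varying multipliers}

\begin{lemma}\label{lem-slow}
If $|\nabla^jm(k)|\le C_j(1+k)^{-j/2}$ for all $j$ and all $k\ge j$, then $|K_m(X,Y)|\lesssim_M(1+|X-Y|)^{-M}$ for every $M$. Hence $m(N)$ is bounded on every $M^{p,q}$ and $W^{p,q}$.
\end{lemma}

\begin{proof}
Extend $m$ and $p_k$ by zero to $k<0$. We have $\nabla p_k=-\partial_\sigma p_k$ and
\[
\sum_k\frac{p_k(\sigma+a)\,p_k(\sigma+b)}{p_k(\sigma)}=e^{ab/\sigma}.
\]
Differentiating at $a=b=0$ gives $\sum_k|\nabla^jp_k|^2/p_k=j!\,\sigma^{-j}$. Also $\sum_kp_k(1+k)^{-i}\lesssim_i\sigma^{-i}$. By the Leibniz rule and Cauchy--Schwarz, $\sum_k|\nabla^M(mp)(k)|\lesssim\sigma^{-M/2}$.

Summation by parts now bounds the sum in \eqref{eq-kernel} by $C_M(1+\sigma^{1/2}|1-e^{i\vartheta}|)^{-M}$. The formula for $|X-Y|$ gives the kernel estimate, and Young's inequality gives boundedness.
\end{proof}

\begin{corollary}\label{cor-wave}
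For $\gamma\le1$ and $\delta\ge0$, the operators $\cL^{-\delta/2}e^{it\cL^{\gamma/2}}$ are bounded on every $M^{p,q}$ and $W^{p,q}$, locally uniformly in $t$.
\end{corollary}

\subsection{Localization to tubes}
For $1\le\ell\le R$, we write $m\in\cA(R,\ell)$ if $m$ is supported in $C_0^{-1}R^2\le k\le C_0R^2$ and $|\nabla^jm|\le C_j(\ell/R)^j$ for all $j\geq0$. The constants $C_j$ are fixed. For $\ell=R$ this class contains all sequences bounded by $1$ with that support. Put
\begin{gather*}
\Omega=\{X:(2C_0)^{-1}R^2\le E(X)\le2C_0R^2\},\qquad \tau=\min\{\Lambda\ell/R,\pi\},\\
\Gamma(X,I)=\{Y:|Y-S_\theta X|\le\Lambda\text{ for some }\theta\in I\},\qquad\Gamma_X=\Gamma(X,[-\tau,\tau]).
\end{gather*}
Let $T^0$ be the operator whose kernel is the restriction of $K_m$ to $\{X\in\Omega,\ Y\in\Gamma_X\}$.

\begin{lemma}\label{lem-loc}
Let $m\in\cA(R,\ell)$. The kernel of $T_m-T^0$ is $O(R^{-M}(1+|X-Y|)^{-M})$ for every $M$. Moreover,
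\begin{equation}\label{eq-L2}
\|T^0F\|_{[2,2]}\lesssim\|F\|_2,\qquad |T^0F(X)|\lesssim\|F\|_{L^2(\Gamma_X)}.
\end{equation}
If $|F(x,v)|\le g(x)$ and $g^\sharp(x)=\sup_{|x'-x|\le C\Lambda}g(x')$, then for $X\in\Omega$
\begin{equation}\label{eq-tube}
\|F\|_{L^2(\Gamma_X)}^2\lessapprox R\int_{-\tau}^\tau g^\sharp(x_\theta)^2\,d\theta .
\end{equation}
\end{lemma}

\begin{proof}
Write $m(k)=\int_{-\pi}^\pi\check m(\theta)e^{-ik\theta}d\theta$. Summation by parts gives $|\check m(\theta)|\lesssim_MR^2(1+R|\theta|/\ell)^{-M}$. By \eqref{eq-coh},
\begin{equation}\label{eq-sub}
|K_m(X,Y)|\le\int_{-\pi}^\pi|\check m(\theta)|\,e^{-|Y-S_{-\theta}X|^2/2}\,d\theta .
\end{equation}
So $K_m(X,Y)$ is negligible for $Y\notin\Gamma_X$. For $X\notin\Omega$, \eqref{eq-kernel} and the Poisson tail bounds give $|K_m|\le\|\overline m(N)\phi_X\|_2\lesssim e^{-c(R^2+E(X))}$. Finally, \eqref{eq-sub} gives $|K_m|\lesssim R^2e^{-|X-Y|^2/8}$ when $|X-Y|\ge4E(X)^{1/2}$. These three bounds imply the first assertion.

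The first inequality in \eqref{eq-L2} follows, since $T_m$ is bounded on $L^2$ and takes values in the range of $V$. The second is Cauchy--Schwarz, as $\|K_m(X,\cdot)\|_2=\|\overline m(N)\phi_X\|_2\lesssim1$. For \eqref{eq-tube}, cover $\Gamma_X$ by the balls of radius $2\Lambda$ centred at $S_\theta X$, with $\theta\in R^{-1}\bZ\cap[-\tau,\tau]$.
\end{proof}

\section{A Nikodym maximal function along the orbits}

In this section $n=2$. We prove the following estimate.

\begin{proposition}\label{prop-nik}
Let $R^{-1}\le\tau\le\pi$, and let $g\ge0$ be constant on the unit lattice squares. Set
\[
\cN g(x)=\sup_{v:\,(x,v)\in\Omega}\int_{-\tau}^\tau g(x_\theta)\,d\theta .
\]
Then $\|\cN g\|_3\lessapprox\tau\|g\|_3$.
\end{proposition}

\subsection{The theorem of Pramanik, Yang and Zahl}
Let $I$ be a compact interval. For $f\in C^2(I)$, put $f^\delta=\{(s,h):s\in I,\ |h-f(s)|\le\delta\}$. A bounded family $\cF\subset C^2(I)$ is \emph{cinematic} if it is a doubling metric space and
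\[
\inf_{s\in I}\sum_{j=0}^2|f_1^{(j)}(s)-f_2^{(j)}(s)|\gtrsim\|f_1-f_2\|_{C^2(I)},\qquad f_1,f_2\in\cF .
\]
We use \cite[Theorem 1.7]{PYZ} with both dimension parameters equal to $1$. It states that if $\cF$ is cinematic and a finite set $\cG\subset\cF$ has $O(\rho/\delta)$ elements in each ball of radius $\rho\ge\delta$, then
\begin{equation}\label{eq-pyz}
\int\Big(\sum_{f\in\cG}\one_{f^\delta}\Big)^{3/2}\lesssim_\varepsilon\delta^{1-\varepsilon}\,\#\cG .
\end{equation}

\begin{lemma}\label{lem-wolff}
Let $\cF$ be a bounded subset of $C^2(I)$ consisting of solutions of a smooth equation $f'''=\Psi(f,f',f'')$. Let $\nu$ be a measure on $\cF$ such that every ball of radius $\rho$ has measure at most $\kappa\rho$. For $0<\delta\le1$ and $G\ge0$, set $A_\delta G(f)=\delta^{-1}\int_{f^\delta}G$. Then
\[
\int(A_\delta G)^3\,d\nu\lesssim_\varepsilon\delta^{-\varepsilon}\kappa\|G\|_3^3 .
\]
\end{lemma}

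\begin{proof}
By Gronwall's inequality, the $C^2$ distance on $\cF$ is comparable to the distance between the $2$-jets at any point of $I$. So $\cF$ is cinematic, and we may identify it with a bounded subset of $\bR^3$. We may also take $\delta$ dyadic.

Let $U=\{A_\delta G>\lambda\}$. Choose a maximal set $\cG\subset U$ with at most $\rho/\delta$ elements in each dyadic cube of side $\rho\ge\delta$. By maximality, $U$ is covered by cubes in which equality holds. The maximal such cubes are disjoint, so $\nu(U)\lesssim\kappa\delta\,\#\cG$. By H\"older's inequality and \eqref{eq-pyz},
\[
\lambda\delta\,\#\cG\le\int G\sum_{f\in\cG}\one_{f^\delta}\lesssim\|G\|_3\,(\delta^{1-\varepsilon}\#\cG)^{2/3}.
\]
Hence $\nu(U)\lesssim\delta^{-2\varepsilon}\kappa\lambda^{-3}\|G\|_3^3$. Since $A_\delta G\lesssim\delta^{-1/3}\|G\|_3$ and $\nu(\cF)\lesssim\kappa$, integration in $\lambda$ costs only a logarithm.
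\end{proof}

To prove Proposition \ref{prop-nik} we fix a measurable choice $v=v(x)$, and call $x$ the base point. Let $g^*$ be the supremum of $g$ over balls of a fixed radius, so that $\|g^*\|_3\lesssim\|g\|_3$. The constant $c>0$ below is small.

\subsection{Circles}
Let $P=\cL$ and $L=R\tau$. Split $[-\tau,\tau]$ into $O(1)$ intervals of length at most $c\tau$, and consider one of them, say $J$. Group the base points according to the square of side $cL$ in which the arc $\{x_\theta:\theta\in J\}$ starts, and according to its initial direction up to an angle $c$.

For one group, translate, rotate and dilate by $1/L$. The circles now have bounded curvature. Each arc lies in the graph of a function $f_x$ over a fixed interval $I$. These functions are bounded in $C^2(I)$ and solve $f'''=3f'(f'')^2/(1+(f')^2)$. With $\delta=1/L$ we have
\[
\int_Jg(x_\theta)\,d\theta\lesssim\tau A_\delta G(f_x),
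\]
where $G$ is the rescaled $g^*$, restricted to a fixed ball.

The base point lies on the same circle as $f_x$, at bounded arc length from it. The arc length parametrization depends smoothly on the $2$-jet of $f_x$. So the base points for which $f_x$ lies in a given ball of radius $\rho$ are within $O(\rho)$ of an arc of bounded length. Thus the image $\nu$ of Lebesgue measure under $x\mapsto f_x$ satisfies the hypothesis of Lemma \ref{lem-wolff} with $\kappa\lesssim1$.

We apply the lemma and scale back. The balls attached to the different groups have bounded overlap, so the proposition follows for $\cL$.

\subsection{Ellipses}
Let $P=\cH$, and dilate by $1/R$. Now $|x|^2+|v|^2\asymp1$, and $g$ is constant on squares of side $1/R$. The base points with $|x|\le1/R$ contribute $O(\tau^3R^{-2}\|g\|_\infty^3)=O(\tau^3\|g\|_3^3)$ to $\|\cN g\|_3^3$. For the others we may change $v$ by at most $1/R$, replacing $g$ by $g^*$, so that the conserved quantity $|x\wedge v|$ is $\gtrsim R^{-2}$. Then $|x_\theta|\gtrsim R^{-2}$ for all $\theta$.

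At the cost of $O(\log^2R)$, we may therefore assume that $|x\wedge v|\in[\omega,2\omega)$ and integrate only where $|x_\theta|\in[r,2r)$. Here $\omega\lesssim r\lesssim1$. The major semiaxis of the ellipse is $\asymp1$, so these times are covered by $O(1)$ intervals of length $t=c\min\{r,\tau\}$. It is thus enough to estimate
\[
\cN_0(x)=\int_{|\theta-\theta_x|\le t}g(x_\theta)\,d\theta,
\]
where $|\theta_x|\le\tau$ and $(y,w)=S_{\theta_x}(x,v)$ satisfies $|y|\in[r,2r)$.

Put $\varphi=\omega t/r^2\lesssim c$. Group the base points according to the direction of $y$, up to an angle $\varphi$. For one group, rotate this direction to $e_1$ and set
\[
B(z_1,z_2)=\Big(\frac{z_1}r,\frac{z_2}{r\varphi}\Big),\qquad y'=By,\qquad w'=tBw .
\]
Then $y_1'\asymp1$, $|y_2'|\lesssim1$, $|w_1'|\lesssim c$ and $|y'\wedge w'|\asymp1$. It follows that the matrix with columns $y',w'$ and its inverse are bounded. The image of the orbit under $B$ is
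\[
z=y'\cos(\theta-\theta_x)+w'\,t^{-1}\sin(\theta-\theta_x).
\]
It is the conic $b_x(z)=1$, where $b_x(c_1y'+c_2w')=c_1^2+t^2c_2^2$. The quadratic form $b_x$ has bounded coefficients.

For $|\theta-\theta_x|\le t$ we have $z_1\asymp1$ and $|z_2|\lesssim1$. In the coordinates $(s,h)=(z_2/z_1,z_1^{-2})$, this arc lies in the graph of the quadratic polynomial $f_x(s)=b_x(1,s)$, and $|ds/d\theta|\asymp1/t$. Since $\|B^{-1}\|\lesssim1$, we get
\[
\cN_0(x)\lesssim tA_\delta G(f_x),\qquad\delta=c/R .
\]
Here $G$ is $g^*\circ B^{-1}$, restricted to a fixed compact subset of $\{z_1>0\}$ and written in the coordinates $(s,h)$.

Let $\nu$ be the image of the measure $d(Bx)$ under $x\mapsto f_x$, and let $K=\tau/t$. We have $|Bx|\lesssim K$ and $b_x(Bx)=1$. If $\|f_x-f_{x'}\|_{C^2}\le\rho$, then $|b_{x'}(Bx)-1|\lesssim\rho K^2$. For every $\lambda>0$,
\[
\big|\{(c_1,c_2):|c_1^2+t^2c_2^2-1|\le\lambda,\ |c_2|\le CK\}\big|\lesssim\lambda K .
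\]
For $\lambda\le1/2$, this follows by intersecting an annulus of width $O(\lambda)$ with a strip of width $O(\tau)$ in the variables $(c_1,tc_2)$. For $\lambda>1/2$ it follows from $|c_1|\lesssim\lambda$.

So Lemma \ref{lem-wolff} applies with $\kappa\lesssim K^3$, and gives
\[
\int\cN_0(x)^3\,d(Bx)\lessapprox t^3K^3\|G\|_3^3=\tau^3\|G\|_3^3 .
\]
Undoing $B$ changes both sides by the same factor. The supports of the functions $G$ correspond to sectors of angle $O(\varphi)$, which have bounded overlap. Summing over the groups completes the proof of Proposition \ref{prop-nik}. \qed

\section{Sufficient conditions}

\subsection{Estimates at the vertices}

\begin{proposition}\label{prop-vert}
For $m\in\cA(R,\ell)$ we have $\|m(N)\|_{p,q}\lessapprox(R\ell)^e$ in the following cases:
\[
\begin{array}{c|cccccc}
(p,q)&(2,2)&(\infty,\infty)&(2,1)&(\infty,1)&(\infty,n+1)&(\infty,6),\ n=2\\ \hline
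e&0&1/4&n/4&n/2&n/(2n+2)&1/4
\end{array}
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem-loc}, it suffices to bound $\|T^0F\|_{p,q}$ in terms of $\|F\|_{[p,q]}$. The operator $T^0$ only involves $|v|\lesssim R$, and it moves positions by $\lessapprox\ell$. We may therefore assume that $F$ is supported where $|v|\lesssim R$ and $x$ lies in a cube of side $\ell$. The positions in the support of $T^0F$ then lie in $\lessapprox\ell^n$ unit cubes.

The case $(2,2)$ is clear. The case $(\infty,\infty)$ follows from \eqref{eq-L2}, since $|\Gamma_X|\lessapprox\ell\le(R\ell)^{1/2}$. By Cauchy--Schwarz and \eqref{eq-L2},
\[
\|T^0F\|_{[\infty,1]}\le\|T^0F\|_{[2,1]}\lessapprox\ell^{n/2}\|F\|_{[2,1]}\lesssim(R\ell)^{n/2}\|F\|_{[\infty,1]} .
\]
This settles $(2,1)$ and $(\infty,1)$. If $n=2$, then \eqref{eq-L2}, \eqref{eq-tube} and Proposition \ref{prop-nik} give
\[
\|T^0F\|_{\infty,6}^2\lessapprox R\tau\|F\|_{[\infty,6]}^2\lessapprox\ell\,\|F\|_{[\infty,6]}^2 .
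\]

It remains to treat $(\infty,n+1)$. Decompose dyadically in the size of the input and of the output. Only $O(\log R)$ levels matter, because all supports have size polynomial in $R$. So assume that $|F(x,v)|\le\one_A(x)$, where $A$ is a union of unit cubes. Let $A_h$ be the union of the unit cubes over which $\sup|T^0F|>h$, where $h\ge R^{-M}$ for a fixed $M$. We must show that $h^{n+1}|A_h|\lessapprox(R\ell)^{n/2}|A|$. As $|A_h|\lessapprox\ell^n$, this follows by taking a geometric mean from
\begin{equation}\label{eq-two}
h^{2n+2}|A_h|\lessapprox R^n|A|^2 .
\end{equation}

Let $A^+$ be the $C'\Lambda$-neighbourhood of $A$, with $C'$ large. For $Y=(y,w)$ put
\[
t(Y)=|\{\theta\in[0,2\pi]:y_\theta\in A^+\}| .
\]
If $X\in\Omega$ and $Y\in\Gamma_X$, the orbits of $X$ and $Y$ stay within distance $\Lambda$ after a shift of time. By \eqref{eq-tube}, $\|F\|_{L^2(\Gamma_X)}^2\lessapprox R\,t(Y)$.

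Set $t_0=h^2/(C_\varepsilon\Lambda^CR)$ with sufficiently large constants, and $F'=F\one_{\{t<t_0\}}$. Then $|T^0F'|\le h/2$ everywhere. Indeed, either $F'$ vanishes on $\Gamma_X$, or $\Gamma_X$ contains a point with $t(Y)<t_0$ and \eqref{eq-L2} applies. The $L^2$ bound for $F-F'$ now gives
\[
h^2|A_h|\lesssim|\{Y:y\in A,\ t(Y)\ge t_0\}| .
\]
For each such $Y$, the set of times with $y_\theta\in A^+$ and $|\sin\theta|\ge ct_0$ has measure at least $t_0/2$. The map $w\mapsto y_\theta$ has Jacobian at least $|\sin\theta|^n$. By Fubini's theorem,
\[
h^2|A_h|\lesssim\frac{|A||A^+|}{t_0}\int_{\{\theta\in[0,2\pi]:\,|\sin\theta|\ge ct_0\}}\frac{d\theta}{|\sin\theta|^n}\lessapprox|A|^2t_0^{-n}.
\]
This is \eqref{eq-two}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}(i)}
We first interpolate. By duality it suffices to consider $\beta\le\alpha$. This half of the square is the union of the triangles with one vertex at $(p,q)=(2,2)$ and the other two at consecutive points of the list
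\[
(\infty,\infty),\quad(\infty,6)\ \text{(only if $n=2$)},\quad(\infty,n+1),\quad(\infty,1),\quad(2,1),\quad(1,1).
\]
The estimate at $(1,1)$ is dual to the one at $(\infty,\infty)$. On these triangles, twice the interpolated exponent $e$ is:
\begin{itemize}
\item $\alpha+\frac{n-1}2(\alpha-\beta)$ between $(\infty,\infty)$ and $(\infty,n+1)$, if $n\ne2$;
\item $\alpha$ and then $\frac53\alpha-\beta$ on the two triangles of the same range, if $n=2$;
\item $n(\alpha-\beta)$ between $(\infty,n+1)$ and $(2,1)$;
\item $(n-1)\alpha-n\beta$ between $(2,1)$ and $(1,1)$.
\end{itemize}
Hence $\|m(N)\|_{p,q}\lessapprox(R\ell)^e$ for all $m\in\cA(R,\ell)$, where $e$ is the threshold stated in part (i).

Now let $m=m(\lambda)$ satisfy $\|m\|_{s,\mu}\le1$. On the spectrum, write $m=\sum_Rm_R$ by a smooth partition of unity, with $R$ dyadic and $m_R$ supported in $[R^2/4,4R^2]$. Lemma \ref{lem-slow} disposes of finitely many values of $R$.

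Let $\psi$ be a Schwartz function whose Fourier transform has compact support and equals $1$ near the origin, and let $\psi_h=h^{-1}\psi(\cdot/h)$. Let $\chi\in C_c^\infty(0,\infty)$ equal $1$ on $[1/4,4]$. For dyadic $1\le\ell\le R$, put $m_{R,\ell}=\chi(\cdot/R^2)\,(m_R*\psi_{R/\ell})$. Then
\begin{equation}\label{eq-dec}
m_R=m_{R,1}+\sum_{2\le\ell\le R}(m_{R,\ell}-m_{R,\ell/2})+(m_R-m_{R,R}).
\end{equation}
The sum $\sum_Rm_{R,1}$ satisfies the hypothesis of Lemma \ref{lem-slow}. Each remaining term, evaluated at $d+2k$, is $R^{-2\mu}(R\ell)^{-s}$ times an element of $\cA(R,\ell)$, with $\ell=R$ for the last one. Since $R^{-2\mu}\le(R\ell)^{-\mu}$, their norms add up to at most
\[
C_\varepsilon\sum_R\sum_{\ell\le R}R^{C\varepsilon}(R\ell)^{e-s-\mu}.
\]
This is finite if $s+\mu>e$ and $\varepsilon$ is small. \qed

\subsection{Sufficiency in Theorem \ref{thm-horm}}
We use \eqref{eq-dec} again. By Sobolev embedding $m$ is bounded, so $\sum_Rm_{R,1}$ is handled as before. By Plancherel's theorem and the sampling inequality, each other term is $(R\ell)^{-s}$ times a sequence, again denoted by $m$, such that
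\[
\|m\|_{\ell^2}\lesssim R,\qquad R^{-1}m\in\cA(R,\ell).
\]
For the last term of \eqref{eq-dec}, the sampling inequality uses $s>1/2$. By duality and interpolation, it suffices to prove $\|m(N)\|_{p,q}\lessapprox(R\ell)^{n/2}$ at $(\infty,\infty)$ and at $(\infty,1)$.

The operator $T_m-T^0$ is still negligible. By \eqref{eq-sub} and Cauchy--Schwarz, the $L^\infty$ operator norms of $T_m$ and $T^0$ are
\begin{equation}\label{eq-inf}
\lesssim\|\check m\|_1\lessapprox\tau^{1/2}R\lessapprox(R\ell)^{1/2}.
\end{equation}

For $(\infty,1)$ we may assume that $|F|\le1$, and that $F$ is supported where $E\asymp R^2$ and $x$ lies in a unit cube centred at some $x_0$. Split $F$ into $O(\log R)$ pieces $F_u$, with $\Lambda R^{1/2}\le u\lesssim R$. Here $F_u$ is supported where $|v|\asymp u$, except that the piece with $u=\Lambda R^{1/2}$ is supported where $|v|\le u$. For $\cL$, only $u\asymp R$ occurs.

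An orbit through the support of $F_u$ spends time $\lessapprox1/u$ per period within distance $C\Lambda$ of $x_0$. This is clear for $\cL$. For $\cH$, each component of $x_\theta$ is a one-dimensional oscillation. If $|v|\asymp u$, conservation of energy shows that the component along $v$ has speed $\asymp u$ whenever it is within $C\Lambda$ of its initial value. For the lowest piece, the component along $x$ has amplitude $\asymp R$, so it stays in an interval of length $C\Lambda$ for time $O((\Lambda/R)^{1/2})$.

Let $k\asymp R^2$. By \eqref{eq-kernel} and Cauchy--Schwarz, the kernel of $VQ_kV^*$ is $O(1/R)$. It is negligible unless $|E(X)-k|\le\Lambda R$ and $D\le\Lambda$. Within the support of $F_u$, the first condition restricts $X$ to a set of measure $\lessapprox Ru^{n-2}$, because $n\ge2$. Given $X$, the second restricts $Y$ to a set of measure $\lessapprox R/u$. Therefore $\|Q_kV^*F_u\|_2^2\lessapprox Ru^{n-3}$, and
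\[
\|T_mF_u\|_2^2=\sum_k|m(k)|^2\|Q_kV^*F_u\|_2^2\lessapprox R^3u^{n-3}.
\]

The positions in the support of $T^0F_u$ lie in $\lessapprox\ell(1+u\ell/R)^{n-1}$ unit cubes. For $\cL$ this is the bound $\ell^n$. For $\cH$ it holds because they are within $O(\Lambda+u\tau)$ of the segment $\{x_0\cos\theta:|\theta|\le\tau\}$. If $u\ell\ge R$, Cauchy--Schwarz gives
\[
\|T^0F_u\|_{[\infty,1]}^2\lessapprox\ell\,(u\ell/R)^{n-1}R^3u^{n-3}=(R\ell)^n(u/R)^{2n-4}\lesssim(R\ell)^n .
\]
If $u\ell<R$, then $\ell<R^{1/2}$ and $u\tau+R\tau^2\lessapprox1$. The positions then lie in $\lessapprox1$ cubes, and \eqref{eq-inf} suffices. \qed

\section{Necessary conditions}

\subsection{Chirp multipliers}
Let $\chi\in C_c^\infty(0,\infty)$ equal $1$ on $[1/100,100]$, with $0\le\chi\le1$. We use the multipliers $m(k)=\chi(k/R^2)e^{i\Phi(k)}$, where either
\[
\Phi(k)=\frac{ak^2}{2R^2}\ \text{ with }1\le a\le R,\qquad\text{or}\qquad\Phi(k)=k\ \text{ and }a=1 .
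\]
Put $\theta(X)=\Phi'(E(X))$ and
\[
\Gamma^*_X=\Gamma\big(X,\ \theta(X)+[-\Lambda^2a/R,\Lambda^2a/R]\big).
\]

\begin{lemma}\label{lem-test}
Let $\cX$ be a nonempty set of $O(R^{2n})$ points with $E(X)/R^2\in[1/10,10]$. Then
\[
\#\cX\lesssim\|m(N)\|_{p,q}\ a^{-1/2}\Big\|\sum_{X\in\cX}\one_{\Gamma_X^*}\Big\|_{p,q}\Big\|\sum_{X\in\cX}\one_{B(X,1)}\Big\|_{p',q'} .
\]
\end{lemma}

\begin{proof}
Let $f_X=\overline m(N)\phi_X$. We claim that
\begin{equation}\label{eq-disp}
|Vf_X(Y)|\lesssim a^{-1/2}\one_{\Gamma_X^*}(Y)+R^{-M}(1+|X-Y|)^{-M}.
\end{equation}
Let $\zeta(k)=\zeta_0((k-E(X))/(\Lambda R))$, where $\zeta_0\in C_c^\infty$ equals $1$ near $0$. By the Poisson tail bounds, $f_X$ agrees with both $e^{-i\Phi(N)}\phi_X$ and $\zeta(N)e^{-i\Phi(N)}\phi_X$, up to negligible errors in $L^2$.

The $j$th derivative of $\zeta(k)e^{-i\Phi(k)+i\theta(X)k}$ is $O((\Lambda a/R)^j)$. So the Fourier series of $\zeta e^{-i\Phi}$ is negligible at distance more than $\Lambda^2a/R$ from $\theta(X)$, modulo $2\pi$. As in Lemma \ref{lem-loc}, this gives \eqref{eq-disp} outside $\Gamma_X^*$.

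Inside $\Gamma_X^*$ the claim is trivial for $\Phi(k)=k$. For quadratic $\Phi$ we use \eqref{eq-kernel}, where now $\sigma\asymp R^2$. Van der Corput's inequality \cite[Theorem 2.2]{GK} bounds the sum of $e^{-i\Phi(k)+ik\vartheta}$ over an interval $I$ by $C(|I|a^{1/2}/R+Ra^{-1/2})$. The superlevel sets of $k\mapsto p_k(\sigma)$ are intervals, $\sum_kp_k=1$, and $\max_kp_k\lesssim1/R$. Integrating over the levels gives the bound $C(a^{1/2}/R+a^{-1/2})\lesssim a^{-1/2}$. This proves \eqref{eq-disp}.

Next, $\lan m(N)f_X,\phi_X\ran=\|f_X\|_2^2\ge1/2$. Averaging over signs, we find $\epsilon_X=\pm1$ with
\[
\Big|\Big\lan m(N)\sum\epsilon_Xf_X,\ \sum\epsilon_X\phi_X\Big\ran\Big|\ge\tfrac12\#\cX .
\]
The lemma follows from H\"older's inequality, \eqref{eq-disp} and the Gaussian decay of $V\phi_X$.
\end{proof}

\subsection{Three examples in every dimension}
Write $\|m\|$ for $\|m(N)\|_{p,q}$.

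\smallskip
\noindent\textbf{Transport.} Take $\Phi(k)=k$ and $\cX=\{(0,v):v\in\bZ^n,\ R\le|v|\le2R\}$. The sets $\Gamma_X^*$ have diameter $\lessapprox1$, and the positions of their centres $S_1X$ are $c$-separated. Lemma \ref{lem-test} gives $R^n\lessapprox\|m\|R^{n/q}R^{n/p'}$, that is,
\begin{equation}\label{eq-ex1}
\|m\|\gtrapprox R^{n(\beta-\alpha)}.
\end{equation}

\smallskip
\noindent\textbf{A dispersed bush.} Take the quadratic phase with $a=R\Lambda^{-3}$. Keep the points of the previous example for which $\theta(X)\in[1,2]+2\pi\bZ$. This condition selects annuli of thickness $\asymp\Lambda^3$, so $\#\cX\asymp R^n$. The tubes correspond to times in $[1/2,5/2]$.

If two tubes meet, then $|S_\theta(0,v)-(0,v')|\le2\Lambda$ for some $|\theta|\le2$. Comparing positions gives $|\theta|\lessapprox1/R$, and then $|v-v'|\lessapprox1$. So the overlap is $\lessapprox1$.

The tubes lie over a ball of radius $O(R)$. Given a position and a time in $[1/2,5/2]$, the velocity is determined up to $O(\Lambda)$. Over each position, the velocities thus lie within $O(\Lambda)$ of a curve of length $O(R)$. Hence $R^n\lessapprox\|m\|R^{-1/2}R^{n/q+1/p}R^{n/p'}$, that is,
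\begin{equation}\label{eq-ex2}
\|m\|\gtrapprox R^{n\beta-(n-1)\alpha}.
\end{equation}

\smallskip
\noindent\textbf{A transversal section.} Take $a=R$. Let $X_0=(e_1,0)$ for $\cH$, and $X_0=(0,\iota e_1)$ for $\cL$. In both cases $v_1=0$ and $\partial_\theta v_1=-1$ at $X_0$. Let $\cX$ consist of the integer points $(x,v)$ with $v_1=0$ within distance $cR$ of $RX_0$. Then $\#\cX\asymp R^{2n-1}$.

Suppose that $X,X'\in\cX$, $|\theta|\le\pi$ and $|S_\theta X-X'|\le2\Lambda$. Then $|\theta|\lesssim c$, and the coordinate $v_1$ shows that $|\theta|\lessapprox1/R$. So the tubes again have overlap $\lessapprox1$. They lie in a ball of radius $O(R)$, and therefore
\[
R^{2n-1}\lessapprox\|m\|R^{-1/2}R^{n/q+n/p}R^{n/q'+(n-1)/p'},
\]
that is,
\begin{equation}\label{eq-ex3}
\|m\|\gtrapprox R^\alpha .
\end{equation}

\subsection{A fourth example in the plane}
Let $n=2$ and $a=R^{2/3}$. Put $y_0=e_2$ for $\cH$ and $y_0=0$ for $\cL$. Let $\cY$ be the set of points $Y=(Ry_0+je_2,w)$, with $j\in\bZ$ and $w\in\bZ^2$, such that
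\[
|j|\le R^{1/3},\quad|w_1-R|\le cR,\quad|w_2|\le R^{2/3},\quad\theta(Y)\in[1-c,1+c]+2\pi\bZ .
\]
Since $\partial\theta(Y)/\partial w_1\asymp R^{-1/3}$, the last condition keeps a positive proportion of the points. Thus $\#\cY\asymp R^2$.

Join $Y$ to a unit lattice square if that square contains the position of $S_{-\theta}Y$ for some $\theta$ with $|\theta-\theta(Y)|\le R^{-1/3}$. These positions move with speed $\asymp R$, so each $Y$ has $\asymp a$ neighbours.

We claim that each square has $O(a)$ neighbours. Fix a square with centre $x$, and fix $y=Ry_0+je_2$. Let $w(\theta)$ be the velocity for which $S_{-\theta}(y,w(\theta))$ has position $x$. Differentiating this relation gives
\[
w'=-y-w\cot\theta\quad\text{for }\cH,\qquad w'=\tfrac12\big(\iota-\cot\tfrac\theta2\big)w\quad\text{for }\cL .
\]
If the square has a neighbour with position $y$, then $w(\theta)=Re_1+O(cR)$ for all $|\theta-1|\le2c$. For small $c$ it follows that, on this interval,
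\[
|w_2'|\asymp R,\qquad|\partial_\theta E(y,w(\theta))|=|w\cdot w'|\asymp R^2 .
\]
Every such neighbour has velocity $w(\theta)+O(1)$ for some $\theta$ in the interval satisfying
\[
|w_2(\theta)|\lesssim R^{2/3},\qquad\operatorname{dist}\big(aR^{-2}E(y,w(\theta))-\theta,\ 2\pi\bZ\big)\lesssim R^{-1/3}.
\]
The first condition confines $\theta$ to an interval of length $O(R^{-1/3})$. The function in the second has derivative of size $R^{2/3}$. So $\theta$ lies in $O(R^{1/3})$ intervals of length $O(1/R)$, and each of them accounts for $O(1)$ velocities. Summing over $j$ proves the claim.

The graph has $\asymp aR^2$ edges and all its degrees are $O(a)$. A maximal matching therefore has $\asymp R^2$ edges. Each of them gives a point $X=S_{-\theta}Y$ with position in the matched square. Let $\cX$ be the set of these points. The squares are distinct, so
\[
\Big\|\sum_{X\in\cX}\one_{B(X,1)}\Big\|_{p',q'}\lesssim R^{2/q'}.
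\]

Since $\theta(X)=\theta(Y)$, we have $\Gamma_X^*\subset\Gamma(Y,[-2\Lambda^2R^{-1/3},2\Lambda^2R^{-1/3}])$. The points $Y$ are distinct and lie in the section $y_1=0$, which the flow crosses with speed $\asymp R$. As before, the overlap of these tubes is $\lessapprox1$. By Taylor's formula, every point $(x,v)$ in them satisfies
\[
|x_1|\lessapprox R^{2/3},\quad|x_2-(Ry_0)_2|\lessapprox R^{1/3},\quad|v_1|\lesssim R,\quad|v_2|\lessapprox R^{2/3}.
\]
Lemma \ref{lem-test} now gives $R^2\lessapprox\|m\|R^{-1/3}R^{1/q+5/(3p)}R^{2/q'}$, that is,
\begin{equation}\label{eq-ex4}
\|m\|\gtrapprox R^{\frac53\alpha-\beta}.
\end{equation}

\subsection{End of the proofs}
Duality changes the signs of $\alpha$ and $\beta$. By \eqref{eq-ex1}--\eqref{eq-ex4}, for every large $R$ there is thus a sequence $m$, bounded by $1$ and supported where $k\asymp R^2$, such that
\[
\|m(N)\|_{p,q}\gtrapprox R^{2\varsigma_n(p,q)}.
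\]
Extend it to the function $\lambda\mapsto\sum_km(k)\zeta_1(\lambda-d-2k)$, where $\zeta_1\in C_c^\infty(-1,1)$ and $\zeta_1(0)=1$. This function has $\|\cdot\|_{s,\mu}$ norm $O(R^{2s+2\mu})$.

If $s+\mu<\varsigma_n(p,q)$, no inequality $\|m(P)\|_{p,q}\le C\|m\|_{s,\mu}$ can therefore hold. The closed graph theorem yields a single $m$ as in Theorem \ref{thm-main}(ii).

Finally, $\varsigma_n(p,q)\to n/2$ as $(p,q)\to(\infty,1)$, and $C^{s'}$ embeds locally in $H^s$ for $s'>s$. This proves the last assertion of Theorem \ref{thm-horm}. \qed

\end{document}
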